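\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vol}{{\rm Vol}}
\newcommand{\bdy}{{\partial}}
\newcommand{\Vf}{V_{\rm full}}
\newcommand{\Vs}{V_{\rm std}}
\newcommand{\Va}{V_{\rm all}}
\renewcommand{\setminus}{{\smallsetminus}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\title[Optimal volume growth for twisted torus links]{Optimal volume growth for generalized twisted torus links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a constant factor, the largest volume of a twisted torus link with at most $r$ twisted strands. It is $\log r$ for full twists and for standard roots of the full twist, and $r$ for arbitrary positive roots. The previous upper bounds were linear or quadratic.

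For $T$--links with $k<r$ nested twists, the answers in these three cases are $k\log(2r/k)$, $k\log r$ and $kr$. We also show that the largest volume of a Lorenz knot of braid index at most $n$ has order $n\log n$, so the known quadratic bound is not sharp.
\end{abstract}

\maketitle

\section{Introduction}

Twisted torus links, studied by Dean \cite{dean}, arise when some adjacent strands of a torus link are twisted. They account for many of the simplest hyperbolic knots, and their iterated versions, the $T$--links, include all Lorenz links \cite{bk}. Champanerkar, Futer, Kofman, Neumann and Purcell \cite{cfknp} proved that the volume of such a link is bounded by a polynomial in the number of twisted strands, regardless of the torus link and the amount of twisting. They also proved that the volumes are unbounded, without giving a rate of growth.

In this paper we find the true rate of growth for each class of links treated in \cite{cfknp}. In every case it is slower than the known upper bound. The same methods settle a question of Hui and Rodr\'iguez Migueles \cite{hr} on Lorenz and modular links.

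\subsection{Twisted torus links}

A \emph{positive root} in the braid group $B_r$ is a positive braid $\beta$ with $\beta^r=\Delta_r^2$, the full twist. These are exactly the products of $\sigma_1,\dots,\sigma_{r-1}$, each taken once, in any order \cite[Section 2]{cfknp}. We call both
$$\delta_r=\sigma_1\cdots\sigma_{r-1}\qquad\text{and}\qquad \bar\delta_r=\sigma_{r-1}\cdots\sigma_1$$
\emph{standard roots}. The next two definitions are those of \cite{cfknp}.

\begin{define}\label{def:ttk}
Draw the $(p,q)$--torus link by geodesics on a flat Heegaard torus $T^2\subset S^3$. Let $\alpha\subset T^2$ be an embedded straight segment that crosses it in $r$ points, where $2\le r\le p+|q|$, and let $D$ be a regular neighborhood of $\alpha$. Given a positive root $\beta\in B_r$ and $s\ne0$, the \emph{twisted torus link} $T(p,q,r,s)$ is obtained by inserting $\beta^s$ in place of the strands in $D$.
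\end{define}

\subsection{$T$--links}

The twisting can be repeated on smaller and smaller sets of strands.

\begin{define}\label{def:tlink}
Let $r_1>\dots>r_k\ge2$ and $s_i\neq0$, and let $\beta_i$ be a positive root on the first $r_i$ strands. Inserting $\beta_1^{s_1}\cdots\beta_k^{s_k}$ in Definition \ref{def:ttk}, with $r=r_1$, gives a \emph{$T$--link with $k$ blocks}.
\end{define}

When $\alpha$ lies in a meridian of one of the two solid tori, the $T$--link is the closure of a braid $\bar\delta_p^{\,q}\beta_1^{s_1}\cdots\beta_k^{s_k}$ with $p\ge r_1$, or of the same braid with $\delta_p$, depending on the side from which $T^2$ is viewed. Our upper bounds hold for every segment $\alpha$. Our examples are all closed braids of this form.

\subsection{Volume bounds}

As in \cite{cfknp}, the volume $\vol(K)$ of a link is the total volume of the hyperbolic pieces of its complement, and $v_3\approx1.0149$ is the volume of a regular ideal tetrahedron. The main theorem of that paper \cite[Theorem 1.3]{cfknp} bounds $\vol(T(p,q,r,s))$ by $v_3(2r+10)$ when $r$ divides $s$, by $v_3(r^2+r+10)$ for standard roots, and by $v_3(r^2+4r+4)$ in general. We prove the following.

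\begin{theorem}\label{thm:ttk}
There are universal constants $C,c>0$ such that
\begin{align*}
\vol(T(p,q,r,s))&\le C\log r &&\text{if $r$ divides $s$, or $\beta$ is standard,}\\
\vol(T(p,q,r,s))&\le Cr &&\text{for every positive root $\beta$.}
\end{align*}
Both bounds have optimal order. For every $R\ge2$ there is a twisted torus knot with $r\le R$, with $r$ dividing $s$, and with volume at least $c\log R$. There is also a twisted torus link with $r\le R$ and volume at least $cR$.
\end{theorem}

This is the case $k=1$ of a result on $T$--links. Let $\Va(r,k)$ be the supremum of the volumes of $T$--links with $r_1\le r$ and at most $k$ blocks. Define $\Vs(r,k)$ in the same way using only standard roots, and $\Vf(r,k)$ using only full twists, meaning that each $r_i$ divides $s_i$. Then $\Vf\le\Vs\le\Va$. We write $f\asymp g$ if $f/g$ lies between two positive universal constants.

\begin{theorem}\label{thm:tlink}
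For all $1\le k<r$,
$$\Vf(r,k)\asymp k\log\frac{2r}{k},\qquad \Vs(r,k)\asymp k\log r,\qquad \Va(r,k)\asymp kr.$$
The first two statements remain true if the suprema are taken over knots.
\end{theorem}

With no restriction on the number of blocks, the three orders are therefore $r$, $r\log r$ and $r^2$. The bounds in \cite[Theorem 1.7]{cfknp} have orders $r^2$, $r^3$ and $r^3$.

For a link on the Lorenz template, the \emph{trip number} $n$ counts the strands that pass from the left ear to the right ear. For a Lorenz knot it equals the braid index \cite{fw}. Ghys \cite{ghys} placed the template in the complement of a trefoil so that it carries the periodic orbits of the geodesic flow of the modular surface, called \emph{modular links}.

Bergeron, Pinsky and Silberman \cite{bps} bounded the volume of a modular link complement linearly in the length of the geodesics. Hui and Rodr\'iguez Migueles \cite{hr} gave the bound $12v_3(n^2+3n+2)$, and asked whether quadratic growth occurs. With de Paiva \cite{phr}, they proved the bound $12v_3(n^2+3n)$ for templates with full twists in the ears. The lower bounds that we know of are at most linear in $n$ \cite{hir,rm}.

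\begin{theorem}\label{thm:lorenz}
There are universal constants $C,c>0$ with the following properties.
\begin{enumerate}
\item[(a)] Let $K$ be a link on the Lorenz template with trip number $n\ge1$. Then $K$ has volume at most $Cn\log(2n)$. So do the union of $K$ with the trefoil, and every link obtained from $K$ by adding full twists to the ears.
\item[(b)] For every $n\ge40$, some Lorenz knot of braid index at most $n$ has volume at least $cn\log n$. The same lower bound holds for the associated modular knot complement.
\end{enumerate}
\end{theorem}

Every link in $S^3$ lies on one of the twisted templates in (a). Thus the quadratic bound of \cite{phr} for arbitrary links, in terms of their Lorenz braid index $n$, also improves to $Cn\log(2n)$.

We do not determine the best constants. Our upper constants are effective but large, so the explicit bounds of \cite{cfknp} remain better for small $r$. The examples of volume comparable to $kr$ have many components, and we do not claim that our examples in $S^3$ are hyperbolic.

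\subsection{Methods and earlier work}

The logarithmic upper bounds come from Theorem \ref{thm:track}, a volume estimate for links carried by train tracks. That a curve on a surface can be simplified in logarithmically many steps is known from work of Agol, Hass and Thurston \cite{aht}, Erickson and Nayyeri \cite{en}, and Bell \cite{bell}. Lackenby and Yazdi \cite{ly}, using an argument of Agol \cite{agol}, derived volume bounds of this kind that are quadratic in the Euler characteristic of the surface. We need a linear dependence. We get it by simplifying the whole track at once, with a geometric version of Je\.z's recompression of words \cite{jez}.

For the lower bounds we perform $0$--surgery on crossing circles, or delete strands, and then pass to finite covers. The twisting along annuli in Section \ref{sec:full} follows \cite{baker,cfknp} and, in the $3$--torus, Do, Hui and Purcell \cite{dhp}. Section \ref{sec:std} uses the great circle links studied by Walsh \cite{walsh}.

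\section{Links carried by train tracks}\label{sec:tracks}

\subsection{Simplicial volume}

All $3$--manifolds are compact and orientable, with boundary a possibly empty union of tori. We write $M\setminus L$ for the exterior of a link $L$. Set $\vol(M)=v_3\|M\|$, where $\|M\|$ is the Gromov norm. By geometrization, this is the total volume of the hyperbolic pieces. We use the following standard properties \cite{gromov,soma,thurston}.
\begin{itemize}
\item Volume is at most $v_3$ times the number of tetrahedra in a triangulation.
\item Volume is multiplicative under finite covers, and vanishes for Seifert fibered spaces.
\item Volume is additive under connected sum and under gluing along incompressible tori. It is subadditive under gluing along arbitrary tori.
\end{itemize}
In particular, volume is not increased by Dehn filling, or by replacing a link component with several parallel copies.

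A \emph{polyhedral decomposition} presents $M$ as finitely many balls, each with a cell structure on its boundary, glued along $2$--cells. Its \emph{size} is the total number of sides of the $2$--cells. After a bounded number of barycentric subdivisions, one can delete a regular neighborhood of any subcomplex. Hence, if $L$ is a link in the $1$--skeleton of a decomposition of size $m$, then
\begin{equation}\label{eq:size}
\vol(M\setminus L)=O(m).
\end{equation}
All implied constants are universal.

We will often refine a decomposition whose edges have bounded valence by drawing a graph on its $2$--skeleton. If the graph has $e$ vertices and edges, with each edge lying in one cell, then the size grows by $O(e)$. Indeed, we subdivide along the graph, and add at most one edge per component to keep the $2$--cells simply connected.

Finally, we recall \emph{annular twisting} \cite{baker}. Let $F\times[-1,1]\subset M$, and let $\gamma\subset F$ be a simple closed curve. Perform $1/a$ and $-1/a$ surgery on $\gamma\times\{1\}$ and $\gamma\times\{-1\}$, using the framing given by $F$. The result is $M$ again, with the $\pm a$-th power of the Dehn twist about $\gamma$ applied to the contents of $F\times(-1,1)$.

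\subsection{Tracks}

We describe an oriented train track by the arcs dual to its branches.

\begin{define}
Let $F$ be a compact oriented surface. A \emph{track} on $F$ is a finite set $A$ of disjoint, cooriented, properly embedded arcs, called \emph{ties}, that cut $F$ into disks, called \emph{switches}. We require that each switch can be drawn as a rectangle with its incoming ties along the bottom and its outgoing ties along the top, and with at least one of each. A tie is a \emph{loop} if it leaves and enters the same switch.

An oriented multicurve $K\subset F$ is \emph{carried} by $A$ if it meets each switch in arcs running from an incoming tie to an outgoing tie. The \emph{weight} of a tie $u$ is $w(u)=|K\cap u|$, which may be zero. We write $W$ for the total weight of all ties, and $W^*$ for the total weight of the ties that are not loops.
\end{define}

The weights determine $K$ up to isotopy. Call two tracks \emph{compatible} if any tie of one and any tie of the other are equal or disjoint.

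\begin{theorem}\label{thm:track}
Let $M$ have a polyhedral decomposition of size at most $m$. Let $F$ be an orientable surface in the interior of $M$, with a track $A$, such that $F$ and the ties are subcomplexes. Let $L$ be a link in the $1$--skeleton that misses $F$. If $K\subset F$ is carried by $A$, then
$$\vol\big(M\setminus(K\cup L)\big)=O\big(m\log(2+W/m)\big).$$
If each switch has at most one loop, then $W$ may be replaced by $W^*$.
\end{theorem}

The proof uses two operations, one for loops and one for the other ties.

\begin{lemma}\label{lem:untwist}
Suppose that each switch has at most one loop, and that no two components of $K$ are parallel in $F$. Then $K$ is the image of a carried multicurve $K'$ under powers of Dehn twists about the components of a multicurve $\Gamma$, where:
\begin{enumerate}
\item[(a)] $\Gamma$ meets each tie at most once;
\item[(b)] $K'$ has the same weights as $K$ on the ties that are not loops;
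\item[(c)] the total weight of $K'$ is at most $\min\{W,\,2W^*+|A|\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be a loop at the switch $x$. Let $a$ and $b$ be the total weights of the incoming and of the outgoing ties of $x$ to the left of $u$, and put $t=|a-b|$. The other ties entering $x$ have the same total weight as the other ties leaving $x$, and $t$ is at most this total.

If $t=0$, every strand through $u$ closes up after one passage through $x$. These components are parallel, so $w(u)\le1$.

Suppose $t>0$. Let $\gamma$ be the closed curve that runs once through $x$ and crosses $u$ to the left of all strands. Whatever the value of $w(u)$, the curve $\gamma$ meets the carried multicurve in $t$ points, all of one sign. The Dehn twist about $\gamma$ in the appropriate direction is the oriented sum with $t$ copies of $\gamma$. It adds $t$ to $w(u)$ and changes no other weight. So we may reduce $w(u)$ modulo $t$.

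The curves $\gamma$ for different loops are disjoint, so we can do this at all loops at once. Afterwards the loops have total weight at most $W^*$ plus the number of switches. There are at most $|A|$ switches.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $X$ be a set of switches, and let $w_X$ be the total weight of the ties that run from a switch in $X$ to a switch outside $X$. There is a track $A_X$, compatible with $A$ and with $|A_X|\le2|A|$, that carries $K$ with total weight $W-w_X$. If $X$ consists of all switches, then each switch of $A_X$ has at most one loop.
\end{lemma}

\begin{proof}
Let $x\in X$ have $s$ incoming and $t$ outgoing ties. It meets $\bdy F$ in $s+t$ arcs: its left and right sides, $s-1$ gaps in the bottom, and $t-1$ gaps in the top. Draw $x$ so that the strands of $K$ are vertical and no two gaps lie over a common point. List the $s+t$ arcs from left to right, and join each to the next by a new tie that runs from left to right and is cooriented upward. Every strand in $x$ crosses exactly one of these $s+t-1$ new ties.

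The new ties cut $x$ into $s+t$ \emph{pieces}. A lower piece has a single incoming tie, which is old, and its outgoing ties are new. An upper piece has a single outgoing tie, which is old, and its incoming ties are new. Two pieces share at most one new tie.

Do this for all $x\in X$. Let $A_X$ consist of the new ties, together with the old ties that have neither end in $X$. The regions of $F$ cut along $A_X$ are of two kinds. An old tie with both ends in $X$ gives the union of an upper and a lower piece. A switch outside $X$ gives that switch, with a piece attached along each tie that joins it to $X$. Regions of both kinds are switches, so $A_X$ is a track carrying $K$.

There are no more new ties than ends of old ties in $X$, so $|A_X|\le2|A|$. The new ties have the same total weight as the old ties entering switches of $X$. Thus the weight lost is exactly $w_X$. If $X$ consists of all switches, every region is of the first kind. A loop is then a new tie shared by its two pieces, so there is at most one.
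\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:track}]
We may keep just one component from each parallel family of $K$. Subdivide, and drill out $L$ and $\bdy F$. This does not decrease the volume, and multiplies $m$ by a bounded factor. So we assume that $L$ is empty and $F$ is properly embedded. Note that $|A|\le m$.

\smallskip
\emph{Step 1: Simplify the track.} One \emph{round} starts from a track with at most $3m$ ties, carrying a multicurve of total weight $W$, and consists of four moves.
\begin{enumerate}
\item Apply Lemma \ref{lem:cut} to the set of all switches. There are now at most $6m$ ties, and each switch has at most one loop.
\item Apply Lemma \ref{lem:untwist}. The new total weight $W_1$ satisfies $W_1\le W$ and $W^*\ge(W_1-6m)/2$.
\item Put each switch in $X$ independently with probability $1/2$. The expected value of $w_X$ is $W^*/4$. Apply Lemma \ref{lem:cut} to a set $X$ with $w_X\ge W^*/4$.
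\item While some switch has just one incoming and one outgoing tie, and these are distinct, delete one of them. We count all these deletions as one move.
\end{enumerate}
After the fourth move, each component $F'$ of $F$ either is an annulus with one tie, or has at least three ends of ties at every switch. In the second case it has at most $3|\chi(F')|$ ties. The original track has at least $|\chi(F')|+1$ ties in $F'$. So at most $3m$ ties remain, and we can start another round.

The total weight $W'$ at the end of the round is at most $W_1-(W_1-6m)/8$. Hence
$$W'-6m\le\tfrac78\,(W-6m).$$
After $O(\log(2+W/m))$ rounds, the total weight is at most $7m$.

We obtain pairs $(A_j,K_j)$ for $0\le j\le N$, starting with $(A,K)$, where $N=O(\log(2+W/m))$. Every $A_j$ has $O(m)$ ties and is compatible with $A_{j-1}$. The multicurve $K_{j-1}$ is the image of $K_j$ under twists about a multicurve $\Gamma_j$, possibly empty, which meets each tie at most once. If $\Gamma_j$ is nonempty, then $A_j=A_{j-1}$. Finally, $K_N$ has total weight $O(m)$.

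If each switch of $A$ has at most one loop, we can begin by applying Lemma \ref{lem:untwist}. Then $N=O(\log(2+W^*/m))$.

\smallskip
\emph{Step 2: Build a parent link.} Cut $M$ along $F$, and insert the product $F\times[-N-1,N+1]$. For $0\le j\le N$, cut the slab $F\times[N-j,N-j+1]$ and its mirror image into prisms over the switches of $A_j$. Subdivide the levels between the slabs as follows.
\begin{itemize}
\item At heights $\pm(N+1)$, use the original cell structure of $F$, which refines $A_0$.
\item At heights $\pm(N-j+1)$, for $1\le j\le N$, use $A_{j-1}\cup A_j\cup\Gamma_j$.
\item At height $0$, use $A_N\cup K_N$.
\end{itemize}
Each slab has size $O(m)$. So we have a decomposition of $M$ of size $O(m(N+1))$, whose $1$--skeleton contains the link
$$J=\big(K_N\times\{0\}\big)\ \cup\ \bigcup_{j=1}^N\Gamma_j\times\{\pm(N-j+1)\}.$$
Annular twisting along $\Gamma_N,\dots,\Gamma_1$, in this order, turns $K_N$ into $K$. Thus $M\setminus K$ is a Dehn filling of $M\setminus J$, and \eqref{eq:size} completes the proof.
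\end{proof}

\section{Upper volume bounds}\label{sec:upper}

In this section we prove the upper bounds in Theorems \ref{thm:ttk}, \ref{thm:tlink} and \ref{thm:lorenz}.

\subsection{Twisted torus links and $T$--links}

We first record a picture of a positive root; compare \cite[Table 1]{cfknp}. Our convention is that the strand moving to the right in $\sigma_i$ passes in front.

\begin{lemma}\label{lem:cylinder}
Let $\beta\in B_r$ be a positive root. There are $r$ points on a circle, projecting to the positions $1,\dots,r$, such that $\beta$ is traced by moving each point to the next around the circle. For $\bar\delta_r$ all the points can be taken on the front of the circle, and for $\delta_r$ on the back.
\end{lemma}

\begin{proof}
For $1<j<r$, put the $j$-th point in front if $\sigma_j$ precedes $\sigma_{j-1}$ in $\beta$, and at the back otherwise. The first and last points may go on either side.

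Each generator occurs once in $\beta$, so every strand moves in one direction only. The strand starting at $1$, or at an interior front position, moves right until it reaches the next front position or $r$. The strand starting at $r$, or at an interior back position, moves left until it reaches the next back position or $1$. Strands moving right pass in front of strands moving left, and there are no other crossings. This also describes the motion around the circle.
\end{proof}

For $0\le s<r$, it follows that $\beta^s$ can be drawn on the boundary of a solid cylinder. Each strand starts on a diameter of one end, runs to the rim, spirals along the side through less than one turn, and runs to a diameter of the other end.

If $\beta$ is standard, the strands form two bands: $r-s$ of them stay on one side of the cylinder, and $s$ of them travel around the far side. Each band begins and ends with the same face toward the viewer.

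\begin{lemma}\label{lem:bands}
Outside $D$, the torus link consists of parallel strands in at most three disjoint bands, which join the two ends of $D$, and in at most one annulus disjoint from $D$.
\end{lemma}

\begin{proof}
Consider the straight-line flow on $T^2$ in the direction of the torus link. All its orbits are closed. The first return map to $\alpha$ is a translation near every point whose orbit returns without hitting an endpoint of $\alpha$. Following each endpoint backward gives at most two exceptional points, hence at most three bands. The orbits that miss $\alpha$, if there are any, fill an annulus.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:ttk} and \ref{thm:tlink}]
Let $M=T^2\times[-1,1]$ be the Hopf link exterior. Reduce each $s_i$ modulo $r_i$, so that $0\le s_i<r_i$, and call the resulting link $K\subset M$. Let $L_i$ be a circle around the $r_i$ strands entering the $i$-th block, and let $L=\bigcup L_i$. As in \cite{cfknp}, the original link exterior is a Dehn filling of $M\setminus(K\cup L)$.

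Up to homeomorphism, Lemma \ref{lem:bands} allows only finitely many configurations on $T^2$. So $M$ has a decomposition of bounded size in which the bands, the annulus, and the box $D\times[-\frac12,\frac12]$ are subcomplexes. If the annulus contains components of $K$, we keep one of them and regard it as part of $L$. It remains to decompose the box.

\smallskip
\emph{Case 1: Full twists.} Here $K$ is the torus link. Slide the $L_i$ into a single disk transverse to the strands, where they become nested circles. They divide the strands into $k$ groups, of sizes $r_i-r_{i+1}$, where $r_{k+1}=0$.

Let $F\subset T^2$ consist of the outer bands, a rectangle at each end of $D$, and $k$ bands in $D$, one for each group. One tie across each band gives a track with two switches and $W\le2r_1$. The surface $F$, the ties and $L$ are drawn on $T^2$ and the transverse disk using $O(k)$ edges. Theorem \ref{thm:track} gives the bound $O(k\log(2+r_1/k))$.

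\smallskip
\emph{Case 2: Standard roots.} Divide the box into $k$ smaller boxes, one for each block. In the $i$-th box, the strands lie in three bands: the two bands on the cylinder, and a flat band containing the other $r_1-r_i$ strands. The circle $L_i$ surrounds the first two bands. Since weights may be zero, every box is a copy of one of two fixed models.

Let $F$ be the union of these bands, the outer bands, and a rectangle crossing all $r_1$ strands at each of the $k+1$ walls of the boxes. This surface is orientable, by the remark after Lemma \ref{lem:cylinder}. One tie across each band gives a track with $W\le(k+1)r_1$, in a decomposition of size $O(k)$. Theorem \ref{thm:track} gives the bound $O(k\log r_1)$.

\smallskip
\emph{Case 3: Arbitrary roots.} In each of the $k$ boxes, the strands lie on a fixed polyhedron, made of the boundary of the cylinder and parts of the projection plane. Each strand meets a bounded number of its cells, a bounded number of times. Outside the boxes, $K$ has $r_1$ arcs. So $K\cup L$ lies in the $1$--skeleton of a decomposition of size $O(kr_1)$, and \eqref{eq:size} gives the bound $O(kr_1)$.

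\smallskip
All three bounds increase with $k$ and $r_1$. Also $\log(2+r/k)\asymp\log(2r/k)$ for $k<r$. The stated bounds follow.
\end{proof}

\subsection{Lorenz links}

The branch line of the Lorenz template has a left half and a right half. Strands starting in the left half go around the left ear, and the others go around the right ear. Each ear preserves the order of its strands.

\begin{proof}[Proof of Theorem \ref{thm:lorenz}(a)]
Let $M$ be the exterior of the trefoil and of two circles, one around the strip forming each ear. Every manifold in the statement is a Dehn filling of $M\setminus K$. Fix a decomposition of $M$ in which the template is a subcomplex.

Divide the points of $K$ on each half of the branch line into maximal \emph{runs} of consecutive points that arrive from the same ear. Each half contains exactly $n$ points arriving from the opposite ear, so there are at most $4n+2$ runs.

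The strands from one run to another are consecutive in their ear, and form a band. As we move across an ear, a new band begins only when the initial run or the final run changes. So there are $O(n)$ bands. Let $F$ be the union of these bands and a small rectangle around each run, with one tie across each band. The surface $F$ is orientable because the ears are untwisted. It is a subcomplex of a refinement of size $O(n)$, and each switch has at most one loop.

We claim that $W^*=O(n^2)$. Number the points on the branch line from the left. A strand around the left ear starts at a point $i$ and ends at $i+d$, where $d$ counts the arrivals from the right ear to the left of its endpoint. For strands ending in a given run in the left half, $d$ is constant and at most $n$. So if such a run arrives from the left ear, all but at most $n$ of its points arrive along a loop. The right half is symmetric, and the remaining runs contain $2n$ points altogether. Thus $W^*\le n(4n+2)+2n$.

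The last statement of Theorem \ref{thm:track} now gives the bound $O(n\log(2n))$.
\end{proof}

\section{$T$--links with large volume}\label{sec:lower}

In this section we prove the lower bounds. We will find parent manifolds of large volume, and return to $T$--links using the following form of Thurston's Dehn filling theorem. When several tori are to be filled, we apply it to one torus at a time.

\begin{lemma}\label{lem:limit}
If $s_1,s_2,\dots$ are distinct slopes on a boundary torus of $M$, then $\vol(M(s_j))\to\vol(M)$.
\end{lemma}

\begin{proof}
We may assume that $M$ is irreducible and not Seifert fibered. We induct on the number of JSJ pieces. Let $X$ be the piece containing the given torus. If $X$ is hyperbolic, then $X(s_j)$ is hyperbolic for large $j$, with volume tending to $\vol(X)$ \cite{thurston}. Additivity gives the result.

If $X$ is Seifert fibered, then so is $X(s_j)$, with at most one exception. When its boundary is incompressible, $\vol(M(s_j))=\vol(M)$. Otherwise it is a solid torus, and $X$ fibers over an annulus. In that case both boundary tori of $X$ include isomorphically on rational first homology. So the meridians of these solid tori are distinct slopes on the rest of $M$, and induction applies.
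\end{proof}

By \cite[Theorem 1.4]{cfknp}, there are twisted torus knots with $r=2$, full twists and positive volume. So the lower bounds in Theorem \ref{thm:tlink} hold for any bounded range of $r$, and we may assume that $r$ is large.

\subsection{Full twists}\label{sec:full}

We use a theorem of Futer, Kalfagianni and Purcell \cite[Theorem 1.1]{fkp}. If a finite-volume hyperbolic manifold is filled along slopes of length at least $\ell>2\pi$ on disjoint horocusps, then the result is hyperbolic, and its volume is at least $(1-(2\pi/\ell)^2)^{3/2}$ times the original volume. Let $v_8\approx3.6639$ be the volume of a regular ideal octahedron.

\begin{proposition}\label{prop:full}
There are integers $a,m_0\ge2$ with the following property. For all $k\ge1$ and $m\ge m_0$, there is a $T$--knot with $k$ blocks of full twists, with $r_1\le k(a+1)^m$, and with volume at least $kmv_8$.
\end{proposition}

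\begin{proof}
Let $S$ be a torus with one boundary component, and let $\gamma,\gamma'\subset S$ be curves that meet once. Let $Y$ be the double of $S\times[0,1]$. Equivalently, $Y$ is $S\times S^1$ filled along the slope $\{pt\}\times S^1$. We call the surfaces $S\times\{pt\}$ \emph{pages}.

\smallskip
\emph{Step 1: A link of large volume in $Y$.} Let $\gamma_j=\gamma$ for even $j$, and $\gamma_j=\gamma'$ for odd $j$. Put
$$X_m=\big(S\times\R/2m\Z\big)\setminus\bigcup_{j=0}^{2m-1}\gamma_j\times\{j\}.$$
The manifold $X_1$ is the exterior of three disjoint coordinate circles in the $3$--torus. This is the exterior of the Borromean rings, which is hyperbolic of volume $2v_8$. The manifold $X_m$ is an $m$--fold cover of it.

Lift fixed disjoint horocusps from $X_1$ to $X_m$. The cusps of the curves $\gamma_j$ lift isometrically. So we can fix $a\ge2$, independent of $m$, such that their slopes $\pm1/a$ have length at least $4\pi$. The slope $\{pt\}\times S^1$ on the remaining cusp has length proportional to $m$. This is at least $4\pi$ when $m\ge m_0$, for some $m_0\ge2$.

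Fill that slope. Then, for $j=m-1,\dots,1$, perform annular twisting with coefficients $\pm1/a$ on $\gamma_j\times\{j\}$ and $\gamma_j\times\{2m-j\}$. We obtain $Y\setminus(K\cup\gamma)$, where $K$ and $\gamma$ lie in different pages and $K$ is the image of $\gamma_m$ under the twists. By the theorem just quoted,
\begin{equation}\label{eq:Y}
\vol\big(Y\setminus(K\cup\gamma)\big)\ \ge\ (3/4)^{3/2}\cdot2mv_8\ >\ mv_8 .
\end{equation}
Choose the signs so that the twists act on $H_1(S)$ alternately by $\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ and its transpose. Each twist multiplies the larger coordinate by a factor between $a$ and $a+1$, and the last twist is about $\gamma'$. So the intersection number $n$ of $K$ and $\gamma$ satisfies $2\le a^{m-1}\le n\le(a+1)^{m-1}$.

\smallskip
\emph{Step 2: Surgery on one crossing circle.} Realize $K$ and $\gamma$ as geodesics on a flat torus $T^2$. Pick $x\in\gamma\setminus K$, and regard $S$ as the complement of a small disk about $x$. Let $\alpha$ be $\gamma$ minus a smaller interval about $x$, and let $L=\bdy(\alpha\times[-\frac12,\frac12])$. Let $Q$ be obtained from $(T^2\times[-1,1])\setminus(K\times\{0\})$ by $0$--surgery on $L$. We claim that
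\begin{equation}\label{eq:Q}
\vol(Q)>mv_8 .
\end{equation}

Let $H$ be the exterior of the upper half of $L$ in $T^2\times[0,1]$. Doubling $H$ along its genus two boundary component gives the $0$--surgery on $L$ in $T^2\times[-1,1]$. Zip the two vertical legs of $L$ together near $x$. This identifies $H$, by a homeomorphism fixing $S\times\{0\}$, with the exterior of the graph
$$\big(\{x\}\times[0,\tfrac12]\big)\cup\big(\gamma\times\{\tfrac12\}\big).$$
That exterior consists of $S\times[0,\frac12]$ and $T^2\times[\frac12,1]$, glued along an annulus parallel to $\gamma$. Filling $T^2\times\{1\}$ along $\gamma'$ turns the second part into a solid torus attached along a longitude. Hence $H$ is $S\times[0,\frac12]$ with a copy of $\gamma$ drilled out of an interior level.

So $Q$ is the exterior in $Y$ of $K$ and two copies of $\gamma$, in three different pages. Filling one copy of $\gamma$ back in, we deduce \eqref{eq:Q} from \eqref{eq:Y}.

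\smallskip
\emph{Step 3: Pass to a cover.} Write $[K]=b[\gamma]+n[\gamma']$, where $\gcd(b,n)=1$. Choose $j$ such that $b+jn$ is prime to $k$. Let $\widetilde T\to T^2$ be the $k$--fold cyclic cover given by $[\gamma]\mapsto1$ and $[\gamma']\mapsto j$. The preimages $\widetilde\gamma$ and $\widetilde K$ are connected, and meet in $kn$ points. The circle $L$ lifts to $k$ circles, side by side in the annulus $\widetilde\gamma\times[-1,1]$, each surrounding $n$ strands of $\widetilde K$. Performing $0$--surgery on all of them gives a $k$--fold cover of $Q$.

In the same annulus, take nested circles $L_1,\dots,L_k$, where $L_i$ surrounds the first $r_i=(k+1-i)n$ strands. Slide $L_1$ over $L_2$, then $L_2$ over $L_3$, and so on, using bands in the annulus that miss $\widetilde K$. This turns the nested circles into the lifts of $L$, and preserves the $0$--framings. Handle slides do not change the surgered manifold. So the cover of $Q$ is a Dehn filling of
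$$P=\big(\widetilde T\times[-1,1]\big)\setminus\big(\widetilde K\cup L_1\cup\dots\cup L_k\big),$$
and $\vol(P)>kmv_8$.

\smallskip
\emph{Step 4: Return to $S^3$.} Let $\widetilde\alpha\subset\widetilde\gamma$ be the segment spanned by $L_1$. There are infinitely many slopes $\eta$ that meet $\widetilde\gamma$ once and meet $\widetilde K$ at least $r_1$ times. Draw such an $\eta$ as a geodesic missing $\widetilde\alpha$. The strands through $\widetilde\alpha$ cut across a corner of the parallelogram $\widetilde T\setminus(\widetilde\gamma\cup\eta)$, so we can slide $\widetilde\alpha$ along them into $\eta$.

Fill one boundary torus of $\widetilde T\times[-1,1]$ along $\eta$, and the other along any of the infinitely many slopes that meet $\eta$ once. This gives $S^3$, with $\widetilde K$ a torus knot and $\widetilde\alpha$ in a meridian. Filling each $L_i$ along a slope $1/n_i$ then gives a $T$--knot with full twists. By Lemma \ref{lem:limit}, we can choose these slopes in turn so that the volume stays above $kmv_8$.
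\end{proof}

\begin{proof}[Proof of the lower bound for $\Vf$]
Let $R_0=(a+1)^{m_0}$, and assume $r\ge R_0$. If $r/k\ge R_0$, apply Proposition \ref{prop:full} with the largest $m$ such that $(a+1)^m\le r/k$. Then $m\asymp\log(2r/k)$, as required. If $r/k<R_0$, apply it with $m=m_0$ and $\lfloor r/R_0\rfloor\le k$ blocks. This gives volume at least a constant times $r$, and $k\log(2r/k)\le2r$.
\end{proof}

\subsection{Standard roots}\label{sec:std}

For a braid $B$, let $\widehat B$ be its closure. Let $L_j$ be the circle around the first $j$ strands at the end of $B$, with all the $L_j$ nested in one disk. The \emph{plat closure} of $B\in B_{2g}$ is formed by capping off the positions $2j-1$ and $2j$, for each $j$, at both ends.

\begin{lemma}\label{lem:plat}
Let $J$ be the plat closure of $B\in B_{2g}$, and suppose that $S^3\setminus J$ has incompressible boundary. Then
$$\vol\big(\widehat B\cup L_2\cup L_4\cup\dots\cup L_{2g}\big)\ge\vol(J).$$
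\end{lemma}

\begin{proof}
Perform $0$--surgery on all these circles. Surgery on the braid axis $L_{2g}$ gives $S^2\times S^1$, with the other circles on one sphere $S^2\times\{pt\}$. To perform the other surgeries, cut along this sphere, attach $2$--handles along the circles at both ends of $S^2\times[0,1]$, and glue the resulting $2g$ boundary spheres in pairs.

Each of these spheres meets the braid twice. If we instead cap each sphere by a ball containing a trivial arc, we obtain $(S^3,J)$. So the exterior of $\widehat B$ in the surgered manifold is obtained from $E=S^3\setminus J$ by gluing $2g$ disjoint meridional annuli of $\bdy E$ in pairs.

The gluing turns a collar of $\bdy E$ into a circle bundle whose fibers are meridians. Every component of this bundle has at least two boundary tori, so its boundary is incompressible. The rest of the manifold is a copy of $E$. By additivity, the surgered exterior has volume $\vol(J)$.
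\end{proof}

A \emph{grid diagram} of size $g$ has one vertical segment in each of $g$ columns and one horizontal segment in each of $g$ rows, with vertical segments always crossing over. It has $2g$ corners. Number the corners so that those in column $j$ are $2j-1$ and $2j$. Call a permutation $\pi$ of $\{1,\dots,2g\}$ \emph{adapted} if it sends the corners in row $j$ to $2j-1$ and $2j$, for each $j$.

\begin{lemma}\label{lem:grid}
Let $J$ have a grid diagram of size $g$, let $\pi$ be adapted, and put $N=2g$. There is a braid
$$B=\bar\delta_N^{\,s_N}\,\bar\delta_{N-1}^{\,s_{N-1}}\cdots\bar\delta_2^{\,s_2}$$
with permutation $\pi$, whose plat closure is $J$ or its mirror image.
\end{lemma}

\begin{proof}
The configurations of $N$ points in $\C\setminus\{0\}$ with distinct arguments in $(0,2\pi)$ form a contractible set. We use this set as the base point for $B_N$. The positions are numbered by increasing argument, and $\sigma_i$ is the half twist along an arc that joins the $i$-th point to the next, in the sector between them. Move the points around $0$, preserving their cyclic order, until one has crossed the positive real axis. By Lemma \ref{lem:cylinder}, this traces $\bar\delta_N$, for a suitable orientation of the plane.

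Start with a configuration whose $i$-th point has modulus $\pi(i)$. For $j=N,\dots,2$ in turn, suppose that the points of moduli $j+1,\dots,N$ already occupy the positions $j+1,\dots,N$. Hold them fixed. Move the other $j$ points along their circles about $0$, preserving their cyclic order, until the point of modulus $j$ is in position $j$. This motion takes place in the disk $|z|<j+\frac12$, which contains the arcs defining $\sigma_1,\dots,\sigma_{j-1}$. So it traces a power of $\bar\delta_j$. Let $B$ be the product of these powers. Its permutation is $\pi$.

In the plat closure, the $j$-th upper cap joins the points $2j-1$ and $2j$ of the initial configuration, over the sector between them. The $j$-th lower cap, together with the two strands that it joins, is an arc with one minimum lying over the annulus $2j-\frac32<|z|<2j+\frac12$. Straighten it into two vertical segments and a horizontal arc over this annulus. We can push the horizontal arc below the rest of the link and move it freely in that level. So we may assume that it misses the positive real axis.

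In the coordinates $(\arg z,|z|)$, we now see the given grid diagram, with the two corners in each row and each column pulled slightly apart.
\end{proof}

Next we need small grid diagrams with large volume.

\begin{lemma}\label{lem:circles}
For $j\ge2$, let $n/b=[2,2,\dots,2]$ be the continued fraction with $j$ terms, in lowest terms. There is a hyperbolic link $G$ with a grid diagram of size $2n$, such that $\vol(G)>2n\,(2v_3j-2.71)$.
\end{lemma}

\begin{proof}
Let $G\subset S^3\subset\C^2$ be the union of the great circles
$$\big\{(e^{\pi il/n}\cos t,\ e^{\pi ibl/n}\sin t):t\in\R\big\},\qquad 0\le l<n.$$
These are the axes of the $n$ involutions, conjugating both coordinates, in the dihedral group generated by
$$(z,w)\mapsto(e^{2\pi i/n}z,e^{2\pi ib/n}w)\qquad\text{and}\qquad(z,w)\mapsto(\bar z,\bar w).$$
The quotient map makes $S^3\setminus G$ a $2n$--fold cover of the exterior of the two-bridge link with fraction $b/n$; see \cite{walsh}.

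That link is hyperbolic, and has a reduced alternating diagram with $j$ twist regions. By a theorem of Gu\'eritaud and Futer \cite[Theorem B.3]{gf}, a hyperbolic two-bridge link with such a diagram has volume greater than $2v_3j-2.7066$. This gives the volume estimate.

The circle $\{w=0\}$ cuts $G$ into $2n$ arcs, and $\arg w$ is constant on each arc. These constants are distinct because $\gcd(b,n)=1$. So $G$ has an arc presentation with $2n$ pages, which is equivalent to a grid diagram of size $2n$ \cite{cromwell}.
\end{proof}

\begin{proposition}\label{prop:std}
There is $c>0$ such that for every $R\ge40$, some knot of volume at least $cR\log R$ is the closure of a braid $\bar\delta_N^{\,s_N}\cdots\bar\delta_2^{\,s_2}$ with $N\le R$ and all $s_j\ge2$.
\end{proposition}

\begin{proof}
The numerators in Lemma \ref{lem:circles} are $5,12,29,\dots$. Each is at most three times the previous one, and $n\le3^j$. Choose one with $R/24\le n\le R/8$. Then $\vol(G)$ is at least a constant times $R\log R$.

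Put $h=2n$. Draw $G$ in the columns $1,\dots,h$ and the rows $h+1,\dots,2h$. Draw a trefoil, stabilized to have grid size $h$, in the columns $h+1,\dots,2h$ and the rows $1,\dots,h$. This is a grid diagram of size $2h$ for a split union $J$. Its exterior has incompressible boundary, and $\vol(J)=\vol(G)$.

Form a directed graph on $\{1,\dots,2h\}$, with an edge from $l$ to $l'$ for each corner in column $l$ and row $l'$. Two edges enter and two edges leave each vertex. The edges coming from the trefoil already connect all the vertices, so there is an Euler circuit. Let $\pi$ send each corner to the next one in the circuit. Then $\pi$ is adapted, and is a single cycle.

Lemma \ref{lem:grid} gives a braid $B$ on $N=8n\le R$ strands, whose closure is a knot. By Lemma \ref{lem:plat}, the link $\widehat B\cup L_2\cup L_3\cup\dots\cup L_N$ has volume at least $\vol(G)$. The full twist $\Delta_j^2$ commutes with $\bar\delta_i$ for $i\le j$. So twisting along $L_j$ simply adds a multiple of $j$ to $s_j$. By Lemma \ref{lem:limit}, adding large positive multiples gives a knot of volume at least $\vol(G)/2$.
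\end{proof}

\begin{proof}[Proof of the lower bound for $\Vs$, and of Theorem \ref{thm:lorenz}(b)]
The knot in Proposition \ref{prop:std} is a $T$--knot with $(p,q)=(N,1)$, with $r_1=N$, and with $N-1$ blocks. Taking $R=k$, we find $\Vs(r,k)\ge ck\log k$ for $k\ge40$. Moreover, $\Vs\ge\Vf$ and
$$k\log r\le k\log(2r/k)+k\log k.$$
The lower bound for $\Vs$ follows. When $k<40$, the bound for $\Vf$ alone suffices.

Reversing the braid word gives $\delta_2^{s_2}\cdots\delta_N^{s_N}$, whose closure is the same unoriented knot. Birman and Kofman \cite[Theorem 1]{bk} proved that the closure of any such positive braid is a Lorenz link. Its braid index is at most $N\le R$. Finally, its exterior is a Dehn filling of the associated modular knot exterior.
\end{proof}

\subsection{Arbitrary roots}

For a braid $B$, let $v(B)$ be the volume of the union of $\widehat B$ and the braid axis. The exterior of this link is the mapping torus of $B$. Thus $v(B)$ is unchanged by conjugation and by full twists, and $v(B^j)=j\,v(B)$. Deleting the strands of some components of $\widehat B$ does not increase $v$. By Lemma \ref{lem:limit}, the volume of the closure of $\Delta^{2j}B$ tends to $v(B)$ as $j\to\infty$.

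Let $\omega_n$ and $\varepsilon_n$ be the products of the generators of $B_n$ with odd and with even indices, respectively. Both $\omega_n\varepsilon_n$ and $\varepsilon_n\omega_n$ are positive roots.

\begin{lemma}\label{lem:weave}
For $m\ge4$, the braid $\psi_m=\omega_m\varepsilon_m^2\omega_m$ satisfies $v(\psi_m)\ge(m+1)v_3$.
\end{lemma}

\begin{proof}
The braid is conjugate to $\omega_m^2\varepsilon_m^2$. This is a product of two multitwists, about the curves that surround consecutive pairs of punctures. These curves fill the sphere with $m+1$ punctures. Let $Z$ be the intersection matrix of the two multicurves, and let $\mu$ be the largest eigenvalue of $ZZ^T$. By Thurston's construction \cite{thurston88}, the product is pseudo-Anosov if $|2-\mu|>2$.

The curve for $\sigma_2$ meets each of the curves for $\sigma_1$ and $\sigma_3$ twice, so $\mu\ge8$. Hence the mapping torus is hyperbolic. It has $m+1$ cusps, because $\psi_m$ is pure. By a theorem of Adams \cite{adams}, a hyperbolic manifold with $m+1$ cusps has volume at least $(m+1)v_3$.
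\end{proof}

\begin{proposition}\label{prop:all}
The following bounds hold.
\begin{enumerate}
\item[(a)] If $h\ge7$ is odd, then $\Va(2h,1)\ge\frac12(h-2)v_3$.
\item[(b)] If $k\ge2$ is even and $r-k\ge4$, then $\Va(r,k)\ge\frac12k(r-k)v_3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $r=2h$, $\beta=\omega_r\varepsilon_r$ and $B=\beta\,\bar\delta_r^{\,h}$. Place the punctures on a circle, so that $\bar\delta_r$ is a rotation. Let $\sigma_0$ be the half twist along the chord from the $r$-th puncture to the first. Conjugation by $\bar\delta_r^{\,h}$ shifts the indices of $\sigma_0,\dots,\sigma_{r-1}$ by $h$ modulo $r$. Since $h$ is odd, it sends $\omega_r$ to $\varepsilon_r\sigma_0$, and $\varepsilon_r$ to $\omega_r\sigma_h^{-1}$. Therefore
$$B^2=\omega_r\,\varepsilon_r^2\,\sigma_0\,\omega_r\,\sigma_h^{-1}\,\Delta_r^2 .$$
Each factor preserves the set of positions $\{3,\dots,h-1\}$. Delete all other strands. The factors $\sigma_0$ and $\sigma_h^{-1}$ disappear, as do $\sigma_2^2$ and $\sigma_{h-1}^2$. What remains is $\psi_{h-3}\Delta_{h-3}^2$. So $2v(B)\ge(h-2)v_3$ by Lemma \ref{lem:weave}. The twisted torus links $T(2h,h,2h,1+jr)$ with root $\beta$ have volumes tending to $v(B)$.

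(b) Put $r_i=r+1-i$ for $1\le i\le k$. Let $\beta_i=\omega_{r_i}\varepsilon_{r_i}$ for odd $i$, and $\beta_i=\varepsilon_{r_i}\omega_{r_i}$ for even $i$. Let $m\ge4$ be the largest even number with $m\le r-k$. For odd $i$,
$$\beta_i\beta_{i+1}=\omega_{r_i}\,(\varepsilon_{r_i}\varepsilon_{r_{i+1}})\,\omega_{r_{i+1}}.$$
The generator $\sigma_m$ is absent from the outer factors. It appears squared in the middle factor, because $m<r_{i+1}$. So all three factors preserve the set of the first $m$ positions, and deleting the other strands leaves $\psi_m$. Hence
$$v(\beta_1\cdots\beta_k)\ge v\big(\psi_m^{k/2}\big)\ge\tfrac12k(m+1)v_3\ge\tfrac12k(r-k)v_3 .$$
The closures of $\bar\delta_r^{\,jr}\beta_1\cdots\beta_k$ are $T$--links whose volumes tend to $v(\beta_1\cdots\beta_k)$.
\end{proof}

\begin{proof}[Proof of the lower bound for $\Va$]
Assume $r\ge14$. If $k=1$, apply Proposition \ref{prop:all}(a) with the largest odd $h\le r/2$. If $k\ge2$, let $k'$ be the largest even number that is at most $\min\{k,r/2\}$. Then $k'\ge k/4$, and Proposition \ref{prop:all}(b) gives
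$$\Va(r,k)\ge\Va(r,k')\ge\tfrac1{16}\,kr\,v_3 .$$
This completes the proof of Theorem \ref{thm:tlink}. Theorem \ref{thm:ttk} is the case $k=1$.
\end{proof}

\end{document}
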